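\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.9in,bottom=0.9in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\ch}{ch}
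\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\title[The GV/Pairs correspondence on $K3\times K3$]
{A direct proof of the GV/Pairs correspondence \\ on products of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Oberdieck and Toda proved that, in primitive classes on a product of two $K3$ surfaces, reduced stable pair invariants agree with Gopakumar-Vafa type invariants. Their proof rests on Markman's theory of monodromy operators and on descendent integrals evaluated in a companion paper. We give a proof which needs neither. One explicit Fourier-Mukai transform moves the invariants of all three genera to a Hilbert scheme of points, where they are read off from a single exponential formula.
\end{abstract}

\maketitle

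\section{Introduction}

\subsection{Gopakumar-Vafa invariants and stable pairs}
Let $X$ be a holomorphic symplectic 4-fold and $\beta$ a primitive curve class. From the reduced Gromov-Witten theory of $X$, Cao, Oberdieck and Toda \cite{COT1} extract \textit{Gopakumar-Vafa invariants}
\[ n_{0,\beta}(\gamma_1,\ldots,\gamma_l),\qquad n_{1,\beta}(\gamma),\qquad n_{2,\beta}, \]
which are virtual counts of curves of genus $0$, $1$ and $2$. In \cite{COT2}, they conjecture that these numbers are also the reduced $\mathrm{DT}_4$ invariants $P^t_{n,\beta}$ of \textit{$Z_t$-stable pairs} $(\oO_X\to F)$ with $n=\chi(F)=1,0,-1$ respectively. The definitions are recalled in \S\ref{sect def}. For the ordinary, unreduced invariants of Calabi-Yau 4-folds, a correspondence of this kind was recently proved by Karpov and Thimm \cite{KaT}.

\subsection{GV/Pairs correspondence on $K3\times K3$}
The purpose of this paper is to give a simpler proof of the main theorem of \cite{COT2}. Put $\sigma(m)=\sum_{k|m}k$ and define integers $e_d$, $w_d$, which are zero for $d<0$, by
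\begin{equation}\label{equ series}
\sum_d e_d\,q^d=\prod_{m\geqslant1}(1-q^m)^{-24},\qquad
\sum_d w_d\,q^d=\Big(\sum_{m\geqslant1}m\,\sigma(m)\,q^m\Big)\prod_{m\geqslant1}(1-q^m)^{-24}.
\end{equation}

\begin{thm}\emph{(\cite[Thm.~1.2]{COT2}, proved in \S\ref{sect end})}\label{main thm}
Let $X=S\times T$ be a product of projective $K3$ surfaces with an ample divisor $\omega$. Let $\beta\in H_2(S,\BZ)\subseteq H_2(X,\BZ)$ be a primitive curve class with $\beta^2=2d-2$, and let $t>\frac{n}{\omega\cdot\beta}$ be generic. For a suitable orientation, the following hold.
\begin{enumerate}
\item If $n\geqslant2$, then $P^t_{n,\beta}(\gamma_1,\ldots,\gamma_l)=0$.
\item If $n=1$, then $P^t_{1,\beta}(\gamma_1,\ldots,\gamma_l)=n_{0,\beta}(\gamma_1,\ldots,\gamma_l)$. For $\gamma_i=\alpha_i\otimes\theta_i$, the common value is
\[ e_d\,\Big(\prod_i\int_\beta\alpha_i\Big)\int_T\theta_1\cdots\theta_l. \]
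\item If $n=0$, then $P^t_{0,\beta}(\gamma)=n_{1,\beta}(\gamma)=24\,w_d\int_{S\times\pt}\gamma$.
\item If $n=-1$, then $P^t_{-1,\beta}=n_{2,\beta}=24\,w_d-d\,e_d$.
\end{enumerate}
In particular, these invariants are integers for integral insertions.
\end{thm}

As in \cite{COT2}, we deform $\beta$ to an irreducible class, determine the virtual class, and push it forward to a moduli space of one dimensional sheaves on $S$. The difficulty lies in the resulting integrals. In \cite{COT2}, genus $0$ is treated by the Fujiki relations. In genus $1$ and $2$, the integrands are written in normalized descendents of a twisted universal sheaf, and are moved to the Hilbert scheme $S^{[d]}$ by Markman's monodromy theorem \cite{Mar,Ob}. Their values are then taken from \cite[Thm.~4.2, Prop.~4.6]{COT1}. Those two results combine universality, a specialization to abelian surfaces and the Looijenga-Lunts-Verbitsky Lie algebra.

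We replace this part of the argument by two observations.

First, one pair $(S,\beta)$ for each $d$ is enough. We choose a deformation of an elliptic $K3$ surface which carries a line bundle of degree $1$ on $\beta$. Then one fine moduli space serves for every $n$, and on the elliptic surface this space \textit{is} the Hilbert scheme (Lemma \ref{lem FM}, Proposition \ref{prop transport}).

Second, apart from a term which vanishes by parity, the insertions become polynomials in the classes $\mu(\alpha)$ pulled back from the symmetric product. Their integrals against the total Chern class depend only on the Euler characteristics of the fibers of the Hilbert-Chow map. This gives, for $a\in H^2(S)$,
\begin{equation}\label{equ exp}
\sum_{d\geqslant0}q^d\int_{S^{[d]}}c(T_{S^{[d]}})\,e^{\mu(a)+z\mu(\pt)}
=\exp\Big(\sum_{m\geqslant1}\frac{\sigma(m)}{m}\Big(24+mz+\frac{m^2}{2}\,a^2\Big)q^m\Big)
\end{equation}
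(Proposition \ref{prop exp}). All the numbers in Theorem \ref{main thm} come from the constant term of \eqref{equ exp} and the terms linear in $z$ and $a^2$.

We also shorten the computation of the virtual class. Cyclicity of the trace identifies the obstruction bundle together with its quadratic form, and the cosection is located using only $H^0(T,\Omega_T)=0$.

\subsection{Relation to earlier work}
The formula in Theorem \ref{thm vir} and the use of the Thom-Porteous formula are due to \cite{COT2}, which builds on \cite{CMT}. The Gromov-Witten calculation in \S\ref{sect GW} is that of \cite[\S5]{COT1}. All of these are proved again here, and only definitions are taken from \cite{COT1,COT2}. Lemma \ref{lem univ} follows the method of \cite{KST,KoT}. Combining a deformation with an elliptic Fourier-Mukai transform is a technique of Yoshioka \cite{Y}, which also underlies Markman's theorem; we need a single instance of it. The pushforward of $c(T_{S^{[d]}})$ to the symmetric product, from which \eqref{equ exp} follows, is known from \cite{Oh,BNW} and \cite[Cor.~1.3]{CMOSY}. The contribution of this paper is the reduction of Theorem \ref{main thm} to that formula.

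\subsection{Notation and convention}
We work over $\mathbb{C}$, cohomology has rational coefficients, and $K3$ surfaces are projective. The point class of a surface is $\pt$. The projection from a product onto a moduli space is always called $\pi$, and obvious pullbacks are omitted. Tensor products of complexes are derived. A \textit{summand} of a curve class $\beta$ is an effective class $\beta'\neq0$ such that $\beta-\beta'$ is effective or zero. A class has finitely many summands. An effective class is \textit{irreducible} if it is its only summand, and \textit{primitive} if it is not a proper multiple of an effective class.

\section{Definitions and standard results}\label{sect def}

\subsection{Gopakumar-Vafa invariants}
Let $\GW_{g,\beta}(\gamma_1,\ldots,\gamma_l)$ be the integral of $\prod_i\ev_i^*\gamma_i$ over the reduced virtual class $[\overline{M}_{g,l}(X,\beta)]^{\vir}$, which has dimension $2-g+l$.

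\begin{defi}\emph{(\cite{COT1})}\label{def GV}
For primitive $\beta$, and with $c_2=c_2(X)$, one sets
\begin{align*}
n_{0,\beta}(\gamma_1,\ldots,\gamma_l)&=\GW_{0,\beta}(\gamma_1,\ldots,\gamma_l),\\
n_{1,\beta}(\gamma)&=\GW_{1,\beta}(\gamma)+\tfrac1{24}\GW_{0,\beta}(\gamma,c_2),\\
n_{2,\beta}&=\GW_{2,\beta}+\tfrac1{24}n_{1,\beta}(c_2)-\tfrac1{2\cdot24^2}\GW_{0,\beta}(c_2,c_2)-\tfrac1{24}N_{\mathrm{nodal},\beta},
\end{align*}
where
\begin{equation}\label{equ nodal}
2N_{\mathrm{nodal},\beta}=\int_{[\overline{M}_{0,2}(X,\beta)]^{\vir}}(\ev_1\times\ev_2)^*\Delta_X-\int_{[\overline{M}_{0,1}(X,\beta)]^{\vir}}\frac{\ev_1^*c(X)}{1-\psi_1}.
\end{equation}
\end{defi}

\subsection{$Z_t$-stable pair invariants}
The slope of a one dimensional sheaf $F$ is $\chi(F)/(\omega\cdot[F])$, and zero dimensional sheaves have slope $+\infty$. A pair $s\colon\oO_X\to F$ is \textit{$Z_t$-stable} if every non-zero subsheaf of $F$ has slope $<t$ and every non-zero quotient of $\mathrm{coker}(s)$ has slope $>t$. For generic $t$, the pairs with $[F]=\beta$ and $\chi(F)=n$ form a projective scheme $P=P^t_n(X,\beta)$, which is open in the moduli space of complexes with trivial determinant \cite{CT}. It is locally constant in $t$, so we may and do assume that $t$ is irrational.

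Let $\BI=(\oO\to\BF_X)$ be the universal pair. The obstruction sheaf $\Ob=\sExt^2_\pi(\BI,\BI)_0$ carries the Serre duality form and a surjective isotropic cosection. Given an orientation \cite{CGJ,JU}, Kiem and Park \cite[Def.~8.7, Lem.~9.4]{KP} define a reduced class $[P]^{\vir}$ of dimension $n+1$.

\begin{defi}\emph{(\cite{COT2})}
With $\tau(\gamma)=\pi_*(\gamma\cdot\ch_3(\BF_X))$, one sets
\[ P^t_{n,\beta}(\gamma_1,\ldots,\gamma_l)=\int_{[P]^{\vir}}\tau(\gamma_1)\cdots\tau(\gamma_l). \]
\end{defi}

We use the same two general properties of the reduced class \cite[\S8]{KP} as the original proof.
\begin{enumerate}
\item[(V1)] Suppose that $P$ is smooth, and let $K\subset\Ob$ be the isotropic line subbundle dual to the cosection. Then $[P]^{\vir}=\sqrt e(K^\perp/K)\cap[P]$. Here $\sqrt e$ is the square root Euler class \cite{EG}. It commutes with pullback, and equals $\pm e(\Lambda)$ if there is a maximal isotropic subbundle $\Lambda$.
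\item[(V2)] The invariants are constant in polarized families of $(X,\beta)$ over a smooth connected base, provided the relative moduli space is oriented. They are also unchanged by deforming the cosection, so the auxiliary ample class in its definition is immaterial.
\end{enumerate}
Orientations are sections of a double cover, and the relative moduli space is proper over the base. By proper base change, an orientation on one fiber therefore extends over an \'etale neighborhood in the base.

\subsection{Results on $K3$ surfaces}\label{sect standard}
Let $S$ be a $K3$ surface and $\zZ\subset S^{[d]}\times S$ the universal subscheme. For $A\in K(S)$ and $\alpha\in H^*(S)$, write
\[ A^{[d]}=\dR\pi_*(\oO_\zZ\otimes A),\qquad \mu(\alpha)=\pi_*([\zZ]\cdot\alpha). \]
We quote the following facts.
\begin{enumerate}
\item[(K1)] (\cite[Ch.~6, 17]{H}) Let $N\subseteq\Pic(S)$ be a saturated sublattice containing an ample class. Then $S$ is a fiber of a smooth projective family over a smooth connected base, such that the line bundles in $N$ extend and a very general fiber has Picard group $N$. If $\rk N<20$, the fibers with larger Picard number are dense. By semicontinuity, every summand of $\beta\in N$ on a very general fiber is a summand of $\beta$ on $S$.
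\item[(K2)] (\cite{KY}, \cite[Prop.~B.8, C.2]{PT}) Let $\beta=c_1(L)$ be irreducible with $\beta^2=2d-2$, and let $\cC\to|L|=\BP^d$ be the universal curve. The moduli space $P_n(S,\beta)$ of pure sheaves with $\ch=(0,\beta,n)$ and a non-zero section is smooth of dimension $2d+n-1$. It is isomorphic to the relative Hilbert scheme of $n+d-1$ points on $\cC$, where $Z\subset C$ corresponds to the sheaf $\mathcal{H}om_C(I_{Z/C},\oO_C)$. In particular, it is connected or empty.
\item[(K3)] (\cite{Mu}, \cite[Ch.~4, 6]{HL}) In a polarized family of $K3$ surfaces with a line bundle of class $\beta$, the stable sheaves with $\ch=(0,\beta,1)$ have a fine relative moduli space. It is smooth and projective over the base, of relative dimension $\beta^2+2$.
\item[(K4)] (\cite[Thm.~4.1]{EGL}) For $L\in\Pic(S)$, the integral over $S^{[k]}$ of a given polynomial in the Chern classes of $T_{S^{[k]}}$ and $L^{[k]}$ depends only on $c_1(L)^2$.
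\item[(K5)] (\cite{BL}, see also \cite{MPT}) For a primitive class with $\beta^2=2d-2\geqslant-2$, the reduced Gromov-Witten invariants of $S$ are $\langle\,\rangle_{0,\beta}=e_d$ and $\langle\pt\rangle_{1,\beta}=w_d$.
\end{enumerate}

\section{Hilbert schemes of points on $K3$}

\subsection{The exponential formula}
For a proper map $g\colon Y'\to Y$, let $g_*1$ be the constructible function on $Y$ whose value at $y$ is the Euler characteristic of $g^{-1}(y)$. MacPherson's theorem \cite{Mac} gives an additive map from constructible functions on a projective variety $Y$ to $H_*(Y)$ which sends $g_*1$ to $g_*(c(T_{Y'})\cap[Y'])$ whenever $Y'$ is smooth.

\begin{prop}\label{prop exp}
Formula \eqref{equ exp} holds for every $K3$ surface $S$.
\end{prop}
\begin{proof}
Let $\rho\colon S^{[d]}\to S^{(d)}$ be the Hilbert-Chow map. For each tuple $\mathbf m=(m_1,\ldots,m_r)$ of positive integers with sum $d$, let $g_{\mathbf m}\colon S^r\to S^{(d)}$ send $(x_i)$ to $\sum m_ix_i$. We claim that
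\begin{equation}\label{equ constr}
\rho_*1=\sum_{\mathbf m}\frac1{r!}\prod_{i=1}^r\frac{\sigma(m_i)}{m_i}\cdot g_{\mathbf m*}1.
\end{equation}
Evaluate at a cycle $\sum k_jy_j$ with distinct points $y_j$. By \cite{ES}, the left side is $\prod_jp(k_j)$, where $p$ is the partition function. The right side is the coefficient of $\prod_jq_j^{k_j}$ in
\[ \exp\Big(\sum_j\sum_{m\geqslant1}\frac{\sigma(m)}m\,q_j^m\Big)=\prod_j\prod_{m\geqslant1}(1-q_j^m)^{-1}, \]
which is the same number.

Put $\alpha=a+z\pt$. Then $\mu(\alpha)=\rho^*\bar\alpha$, where $\bar\alpha$ is the class on $S^{(d)}$ with pullback $\sum\mathrm{pr}_i^*\alpha$ to $S^d$. It satisfies $g_{\mathbf m}^*\bar\alpha=\sum m_i\,\mathrm{pr}_i^*\alpha$. Apply MacPherson's map to \eqref{equ constr} and pair with $e^{\bar\alpha}$:
\[ \int_{S^{[d]}}c(T_{S^{[d]}})\,e^{\mu(\alpha)}=\sum_{\mathbf m}\frac1{r!}\prod_{i=1}^r\Big(\frac{\sigma(m_i)}{m_i}\int_Sc(T_S)\,e^{m_i\alpha}\Big). \]
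Since $\int_Sc(T_S)e^{m\alpha}=24+mz+m^2a^2/2$, summing over $d$ gives \eqref{equ exp}.
\end{proof}

\subsection{Four integrals}
The following are the only integrals needed for Theorem \ref{main thm}.

\begin{cor}\label{cor four}
Let $A\in K(S)$ have $\ch(A)=(0,b,n)$, and let $f\in H^2(S)$. Assume $b^2=-2$, $b\cdot f=1$ and $f^2=0$. Then the integral
\begin{equation}\label{equ hilb int}
\int_{S^{[d]}}c(T_{S^{[d]}})\,\mu(f)^j\,c_{1-n}(A^{[d]})
\end{equation}
vanishes for $n\geqslant2$, and takes the values
\[ \begin{array}{c|cccc}
(n,j)&(1,0)&(1,2)&(0,1)&(-1,0)\\ \hline
\text{value}&e_d&0&w_d&d\,e_d/24-w_d.
\end{array} \]
\end{cor}
\begin{proof}
For $n\geqslant2$ the class $c_{1-n}$ is zero. Write $\langle x\rangle=\int_{S^{[d]}}c(T_{S^{[d]}})\,x$. Expanding \eqref{equ exp} and polarizing in $a$ gives
\[ \langle1\rangle=e_d,\qquad\langle\mu(a)\mu(a')\rangle=(a\cdot a')\,w_d,\qquad\langle\mu(\pt)\rangle=d\,e_d/24. \]
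The last equality uses $q\frac{d}{dq}\log\sum e_dq^d=24\sum\sigma(m)q^m$. By Grothendieck-Riemann-Roch,
\[ c_1(A^{[d]})=\mu(b),\qquad c_2(A^{[d]})=\tfrac12\mu(b)^2-n\,\mu(\pt)-\kappa,\qquad\text{where }\kappa=\pi_*(\ch_3(\oO_\zZ)\cdot b). \]
If $c_1(L)=b$, then $\ch(L)-\ch(L^{-1})=2b$, so $2\kappa=\ch_2(L^{[d]})-\ch_2((L^{-1})^{[d]})$. Hence $\langle\kappa\rangle=0$ by (K4), and the table follows.
\end{proof}

\section{Product of $K3$ surfaces}
Let $X=S\times T$ and $\beta$ be as in Theorem \ref{main thm}. Since $\beta$ has degree zero on ample classes of $T$, each connected component of a curve of class $\beta$ lies in some $S\times\{y\}$. In particular, stability depends only on $\omega|_S$.

\subsection{Reduction to irreducible classes}
Stability depends on the polarization, which must therefore be carried along when we deform.

\begin{lem}\label{lem reduction}
It suffices to prove Theorem \ref{main thm} for irreducible $\beta$.
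\end{lem}
\begin{proof}
Fix an orientation and extend it along each of the following deformations. These preserve the stable pair invariants by (V2), and they also preserve the Gromov-Witten invariants.

Applying (K1) with $N=\Pic(S)$ at most twice, we may assume $\rk\Pic(S)\geqslant3$. Stability compares integers with the finitely many irrational numbers $t\,\omega\cdot\beta'$, where $\beta'$ is a summand of $\beta$. So we can perturb $\omega|_S$ to a nearby rational class without changing the moduli space, and then clear denominators by rescaling $(\omega,t)$. Choose it outside the finitely many subspaces $\mathrm{span}(\beta,\beta')$. Then the summands in $N=\Pic(S)\cap\mathrm{span}(\beta,\omega|_S)$ are multiples of the indivisible class $\beta_0$ on the ray of $\beta$.

Pass to a very general fiber of the family (K1) for this $N$. If it has no curve of class $\beta$, then $d<0$ by Riemann-Roch and all terms in the theorem vanish. Otherwise it has an integral curve whose class is a multiple of $\beta_0$, so $\beta_0^2\geqslant-2$. Then $\beta_0$ is effective on the original surface. Thus $\beta=\beta_0$, and this class is irreducible on the new surface. There the moduli space is connected or empty (Lemma \ref{lem product}), so the orientation required by the theorem comes from our initial one or its opposite.
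\end{proof}

From now on $\beta$ is irreducible, so that $d\geqslant0$.

\subsection{Gopakumar-Vafa invariants}\label{sect GW}

\begin{prop}\emph{(\cite[Prop.~5.1]{COT1})}\label{prop GV}
The invariants $n_{g,\beta}$ have the values stated in Theorem \ref{main thm}.
\end{prop}
\begin{proof}
We have $\overline M_{g,l}(X,\beta)=\overline M_{g,l}(S,\beta)\times T$. The virtual class is the product of the reduced class for $S$ with $[T]$, capped with $e(\mathbb E^\vee\boxtimes T_T)$, where $\mathbb E$ is the Hodge bundle. For $g=0,1,2$ this Euler class is $1$, $24\pt$, $0$ respectively, by Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$.

In genus $0$, (K5) and the divisor equation give the stated value. It vanishes if one insertion is $c_2(X)=24(\pt\otimes1+1\otimes\pt)$. Hence $n_{1,\beta}(\gamma)=\GW_{1,\beta}(\gamma)=24w_d\int_{S\times\pt}\gamma$, and
\[ n_{2,\beta}=24\,w_d-\tfrac1{24}N_{\mathrm{nodal},\beta}. \]
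The first integral in \eqref{equ nodal} is $24\,\beta^2e_d$ by the divisor equation. The second is $24\cdot(-2)\,e_d$ by the dilaton equation. So $N_{\mathrm{nodal},\beta}=24\,d\,e_d$.
\end{proof}

\subsection{Moduli spaces of $Z_t$-stable pairs}
As $\beta$ is irreducible and $t>\frac n{\omega\cdot\beta}$, a pair is $Z_t$-stable exactly when $F$ is pure and $s\neq0$. Such a sheaf $F$ is stable, hence simple.

\begin{lem}\label{lem product}
Pushforward along the inclusions $S\times\{y\}\subset X$ is an isomorphism
\[ P_n(S,\beta)\times T\cong P^t_n(X,\beta). \]
\end{lem}
\begin{proof}
Let $(F,s)$ be a family of pairs on $X$ over a scheme $U$. Locally on $U$, the support of $F$ lies over an affine open subset $T^\circ\subset T$. Since the sheaves are simple, multiplication by functions is an algebra homomorphism $\oO(T^\circ)\to\pi_*\mathcal{E}nd(F)=\oO_U$. This defines the unique morphism $U\to T$ such that the ideal of its graph annihilates $F$. Regarding $F$ as a sheaf on $U\times S$ gives the inverse map.
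\end{proof}

Let $\BF$ be the universal sheaf on $P_n(S,\beta)\times S$, so that $\BF_X=\BF\boxtimes\oO_{\Delta_T}$. Define
\[ \eE=\sExt^1_\pi(\BF,\BF),\qquad H=\pi_*(c_1(\BF)\cdot\pt),\qquad J_n(j)=\int_{P_n(S,\beta)}c(\eE)\,H^j. \]
Here $\eE$ is a symplectic vector bundle of rank $2d$, and $H$ is the hyperplane class of $|L|=\BP^d$. From $\ch_3(\BF_X)=(\beta+H)\cdot[\Delta_T]$ we get
\begin{equation}\label{equ insertion}
\tau(\alpha\otimes\theta)=\Big(\int_\beta\alpha+H\int_S\alpha\Big)\otimes\theta.
\end{equation}

\begin{lem}\label{lem univ}
The number $J_n(j)$ depends only on $n$, $j$ and $d$.
\end{lem}
\begin{proof}
Put $k=n+d-1$. If $k<0$, the moduli space is empty. Otherwise, by (K2), it is the zero scheme of a section of $L^{[k]}\boxtimes\oO(1)$ on $S^{[k]}\times\BP^d$, and has the expected codimension. In $K$-theory we have $\BF=\oO-I_\zZ(\cC)^\vee$, and therefore
\[ \eE=2-\dR\mathcal{H}om_\pi(\BF,\BF)=T_{S^{[k]}}+W+W^\vee-2,\qquad W=(\oO^{\oplus(d+1)}-L^{[k]})\boxtimes\oO(1). \]
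Integrating over $\BP^d$ leaves an integral to which (K4) applies.
\end{proof}

\subsection{Virtual classes}

\begin{thm}\emph{(\cite[\S3.3]{COT2})}\label{thm vir}
With the sign determined by the orientation, the class $[P^t_n(X,\beta)]^{\vir}$ is Poincar\'e dual to
\begin{equation}\label{equ vir}
\pm\big(c_{2d}(\eE)\otimes1-24\,c_{2d-2}(\eE)\otimes\pt\big).
\end{equation}
\end{thm}
\begin{proof}
The space $P=P_n(S,\beta)\times T$ is smooth of dimension $2d+n+1$. Riemann-Roch gives $2\dim P-\rk\Ob=2n$, so $\Ob$ is an orthogonal bundle of rank $4d+2$. By the K\"unneth formula,
\[ Q:=\sExt^2_\pi(\BF_X,\BF_X)=(\eE\boxtimes T_T)\oplus\oO^{\oplus2} \]
is an orthogonal bundle of the same rank. The sum is orthogonal, and the form on the first summand is, up to sign, the product of the two symplectic forms.

We claim that $\Ob\cong Q$. Composition with the connecting map $\delta\colon\BF_X\to\BI[1]$ on either side gives maps
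\[ Q\xleftarrow{\ u\ }\sExt^1_\pi(\BI,\BF_X)\xrightarrow{\ v\ }\sExt^2_\pi(\BI,\BI),\qquad u(x)=x\delta,\quad v(x)=\delta x. \]
The map $u$ is surjective because $R^2\pi_*\BF_X=0$. Graded cyclicity of the trace gives
\[ \tr v(x)=-\tr u(x),\qquad\tr\big(v(x)v(x')\big)=-\tr\big(u(x)u(x')\big). \]
The trace $\Ext^2(F,F)\to H^2(\oO_X)$ vanishes for a one dimensional sheaf $F$, since its Serre dual factors through $H^2(\mathcal{E}nd(F))=0$. So $v$ lands in $\Ob$. The composite of $v$ with a local splitting of $u$ preserves the forms up to sign. It is an isomorphism $Q\to\Ob$, because the forms are non-degenerate and the ranks agree. Finally, $v(\ker u)$ is orthogonal to $\mathrm{im}(v)=\Ob$, hence zero. So $v$ descends to a global isomorphism $Q\cong\Ob$, which is an isometry after multiplication by $\sqrt{-1}$.

Since $H^0(T,\Omega_T)=0$, every cosection of $Q$ vanishes on $\eE\boxtimes T_T$. The line $K$ in (V1) therefore lies in $\oO^{\oplus2}$, and $K^\perp/K=\eE\boxtimes T_T$.

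Pull back along $\BP(T_T)\to T$, which is injective on cohomology. The tautological line $\Lambda\subset T_T$ gives a maximal isotropic subbundle $\eE\boxtimes\Lambda$. The class $\xi=c_1(\Lambda)$ satisfies $\xi^2=-24\pt$ and $\xi^4=0$, and the odd Chern classes of $\eE$ vanish. Thus $e(\eE\boxtimes\Lambda)=c_{2d}(\eE)+c_{2d-2}(\eE)\,\xi^2$, which gives \eqref{equ vir}.
\end{proof}

\subsection{An elliptic $K3$ surface}
Let $\varphi\colon S_0\to\BP^1$ be the elliptic $K3$ surface with Weierstrass equation
\[ y^2=x^3+\lambda^{12}+1. \]
All its fibers are integral. Let $B$ be the zero section and $f$ the fiber class. The sublattice $\langle B,f\rangle\subset\Pic(S_0)$ is unimodular, so the Mordell-Weil group $\Pic(S_0)/\langle B,f\rangle$ is torsion-free. This group contains the section $(x,y)=(-1,\lambda^6)$ and is a module over $\BZ[e^{2\pi i/3}]$. Hence $\rk\Pic(S_0)\geqslant4$.

Let $\Phi$ be the Fourier-Mukai transform whose kernel is the Poincar\'e sheaf
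\[ \pP=I_\Delta\otimes\big(\oO(B+2f)\boxtimes\oO(B+2f)\big)\quad\text{on }S_0\times_{\BP^1}S_0. \]
It is an autoequivalence of $D^b(S_0)$ \cite{Br}. The sheaf $\pP_x=\Phi(\oO_x)$ is torsion-free of rank one on the fiber through $x$, so it is stable, and $\ch(\pP_x)=(0,f,0)$. Since $\dR\varphi_*\oO(B)=\oO$, the ideal sheaf sequence of $\Delta$ gives
\[ \Phi(\oO)=\big[\oO\to\oO(B)\big]\otimes\oO(B+4f)=\oO_B[-1]. \]
In particular, $\ch(\Phi(I_Z)[1])=(0,B+df,1)$ for $Z\in S_0^{[d]}$. For statements like the next one in greater generality, see \cite[Thm.~3.15]{Y}.

\begin{lem}\label{lem FM}
Let $M_0$ be the moduli space of stable sheaves on $S_0$ with $\ch=(0,B+df,1)$, for any polarization. If $M_0\neq\emptyset$, then $Z\mapsto\Phi(I_Z)[1]$ is an isomorphism $S_0^{[d]}\cong M_0$.
\end{lem}
\begin{proof}
Let $F\in M_0$ and $E=\Phi^{-1}(F)[-1]$. Then
\[ \Hom(E,\oO_x[i])=\Ext^{i+1}(F,\pP_x). \]
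For $i=-1$ this vanishes by stability, so only $i=0,1$ occur. For $i=1$ it is dual to $\Hom(\pP_x,F)$, and we claim that this is zero for all but finitely many $x$. Let $F'\subsetneq F$ be the largest subsheaf supported on fibers. Since $F$ is stable with $\chi(F)=1$, all subsheaves of $F'$ have $\chi\leqslant0$. A non-zero map $\pP_x\to F$ is injective by purity. It thus makes $\pP_x$ a Jordan-H\"older factor of the first Harder-Narasimhan factor of $F'$. The sheaves $\pP_x$ are pairwise non-isomorphic, so the claim follows.

Therefore $E$ is a complex $[E^{-1}\to E^0]$ of vector bundles whose differential is injective on fibers outside a finite set. So $E$ is a sheaf of projective dimension at most one which is locally free outside a finite set. Such a sheaf is torsion-free. As $\ch(E)=(1,0,-d)$, it is an ideal sheaf $I_Z$.

Applying $\Phi^{-1}[-1]$ to a universal sheaf gives an injective morphism $M_0\to S_0^{[d]}$. Both sides are smooth and projective of dimension $2d$, and the target is connected. So it is an isomorphism.
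\end{proof}

\subsection{Transport of integrals to the Hilbert scheme}

\begin{prop}\label{prop transport}
The number $J_n(j)$ equals the integral \eqref{equ hilb int} on $S_0^{[d]}$, for a class $A\in K(S_0)$ which satisfies the assumptions of Corollary \ref{cor four}.
\end{prop}
\begin{proof}
\textit{Choice of the surface.} By Lemma \ref{lem univ}, we are free to choose $(S,\beta)$. On $S_0$, put $\beta=B+df$, and let $D$ be a line bundle of class $f+\eta$ with $0\neq\eta\in\langle B,f\rangle^\perp$. Then
\[ D\cdot f=0,\qquad D\cdot B=D\cdot\beta=1, \]
and $\beta,D,f$ are linearly independent. Choose an ample class $\omega_0$ outside their span. The saturation $N$ of $\langle\beta,D,\omega_0\rangle$ does not contain $f$. If $\beta$ is a sum of two effective classes, one of them has degree zero on $f$ and is therefore a positive multiple of $f$. So $\beta$ is its only summand in $N$. Let $S$ be a very general fiber of the family (K1) for $N$. On $S$, the class $\beta$ is effective by Riemann-Roch, and it is irreducible.

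\textit{Pushforward.} Let $M$ be the moduli space of stable sheaves on $S$ with $\ch=(0,\beta,1)$, with universal sheaf $\BG$. It is non-empty, since it contains line bundles on integral curves. Tensoring by $D^{n-1}$ identifies it with the moduli space of pure sheaves with $\ch=(0,\beta,n)$. Choose a resolution by vector bundles
\[ V:=\dR\pi_*(\BG\otimes D^{n-1})\cong[V_0\to V_1]. \]
Then $P_n(S,\beta)$ is the zero scheme of $\oO(-1)\to V_1$ in the bundle $\BP(V_0)$ of lines, and it has the expected dimension by (K2). Its fundamental class therefore pushes forward to $c_{1-n}(-V)\cap[M]$ \cite[\S14.4]{Ful}. The bundle $\eE$ is the pullback of $T_M$, and $H$ is the pullback of $c_1(\dR\pi_*(\BG\otimes\oO_x))$. So
\begin{equation}\label{equ on M}
J_n(j)=\int_Mc(T_M)\;c_1\big(\dR\pi_*(\BG\otimes\oO_x)\big)^j\;c_{1-n}(-V).
\end{equation}
The integrand is independent of the choice of $\BG$, because $c_{r+1}$ of a class of rank $r$ is unchanged by tensoring with a line bundle.

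\textit{Specialization.} By (K3), $M$ and $M_0$ are fibers of a smooth projective family with a universal sheaf, and $D$ extends over the family of surfaces. So $M_0\neq\emptyset$, and we may evaluate \eqref{equ on M} on $M_0=S_0^{[d]}$ with $\BG=\Phi(I_\zZ)[1]$. The kernel $\pP$ is symmetric. Hence for $E\in K(S_0)$ we have
\[ \dR\pi_*(\BG\otimes E)=-\dR\pi_*\big(I_\zZ\otimes\Phi(E)\big)=\Phi(E)^{[d]}-\chi(\Phi(E))\cdot\oO. \]
Taking $E=\oO_x$ and $E=D^{n-1}$ turns \eqref{equ on M} into \eqref{equ hilb int} with $A=-\Phi(D^{n-1})$.

It remains to check the assumptions on $A$. By the symmetry of the kernel again,
\[ \rk A=-\chi(\pP_x\otimes D^{n-1})=0,\qquad\chi(A)=\chi(\oO_B\otimes D^{n-1})=n, \]
so $\ch(A)=(0,b,n)$ for some $b$. Since $\Phi$ preserves the Euler pairing,
\[ b^2=-\chi(A,A)=-2,\qquad b\cdot f=-\chi(A,\pP_x)=\chi(D^{n-1},\oO_x)=1.\qedhere \]
\end{proof}

\subsection{Genus 0, 1 and 2}\label{sect end}

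\begin{proof}[Proof of Theorem \ref{main thm}]
By Lemma \ref{lem reduction}, we may assume that $\beta$ is irreducible. Choose the sign $(-1)^{n+1}$ in \eqref{equ vir}. By \eqref{equ insertion}, every invariant $P^t_{n,\beta}(\gamma_1,\ldots,\gamma_l)$ is a linear combination of the numbers $J_n(j)$. These are computed by Proposition \ref{prop transport} and Corollary \ref{cor four}. For $n\geqslant2$ they all vanish, which proves (1).

For $n=1$, the space $P_1(S,\beta)$ has dimension $2d$. The second term of \eqref{equ vir} contributes a multiple of $J_1(2)=0$. The first contributes
\[ J_1(0)\,\Big(\prod_i\int_\beta\alpha_i\Big)\int_T\theta_1\cdots\theta_l,\qquad\text{with }J_1(0)=e_d. \]
For $n=0$ and $n=-1$, the class $c_{2d}(\eE)$ vanishes for dimension reasons, and we obtain
\[ P^t_{0,\beta}(\gamma)=24\,J_0(1)\int_{S\times\pt}\gamma=24\,w_d\int_{S\times\pt}\gamma,\qquad
P^t_{-1,\beta}=-24\,J_{-1}(0)=24\,w_d-d\,e_d. \]
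By Proposition \ref{prop GV}, these three values are the Gopakumar-Vafa invariants of genus $0$, $1$ and $2$.
\end{proof}

\end{document}
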